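\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bC}{\mathbb C}
\newcommand{\bz}{\mathbf 0}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\title{Local structure of Brill-Noether loci by Gaussian elimination}
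\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budur proved that, at a stable bundle with injective Petri map, the twisted Brill-Noether loci of a curve are simultaneously \'etale locally isomorphic to their tangent cones. His proof uses $L_\infty$ pairs, homotopy transfer, and Artin approximation. We construct the isomorphism directly, by one step of Gaussian elimination in the matrix that defines the loci and one computation over the dual numbers. The same elimination gives the log resolution, the log canonical thresholds, and the topological zeta functions of these loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives an elementary proof of the theorem of Budur \cite{Bu} on the local structure of Brill-Noether loci, in any rank and with any twist. The most familiar case of that theorem is the following.

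\begin{theorem}[{\cite[Thm. 1.3]{Bu}}]\label{thmTheta}
Let $C$ be a generic compact Riemann surface and $z$ a point of its Jacobian. In suitable holomorphic coordinates at $z$, Riemann's theta function $\theta$ is the product of a unit and its lowest non-zero Taylor term.
\end{theorem}

For the general statement, let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $K$ of characteristic zero, and let $F$ be a vector bundle on $C$. Write $\cM$ for the moduli space of stable bundles of rank $n$ and degree $d$, and $N=n^2(g-1)+1$ for its dimension. The twisted Brill-Noether loci are
$$
\cV_k=\{E\in\cM\mid h^0(E\otimes F)\ge k\},
$$
with their usual scheme structure, recalled in \ref{subScheme}. For $n=1$ and $F=\cO_C$ they are the schemes $W^{k-1}_d\subset\pic^d(C)$. Fix $E\in\cV_1$ and put
$$
G=E\otimes F,\qquad l=h^0(G),\qquad l'=h^1(G),\qquad T=\HH^1(E\otimes E^\vee).
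$$
By Riemann-Roch, $l'-l=\rank(F)(n(g-1)-d)-n\deg(F)$. Contracting $F$ with $F^\vee$ gives the Petri map
$$
\pi:\HH^0(G)\otimes\HH^0(G^\vee\otimes\omega_C)\to\HH^0(E\otimes E^\vee\otimes\omega_C)=T^\vee.
$$
In bases of the two factors, $\pi$ is an $l'\times l$ matrix $B$ of linear forms on $T$. Its minors of size $l-k+1$ define a cone $Z_k\subset T$, which does not depend on the bases.

\begin{theorem}[{\cite[Thm. 1.4]{Bu}}]\label{thmMain}
The tangent space $T_E\cM$ is canonically $T$. If $\pi$ is injective, there are \'etale morphisms of pointed $K$-schemes
$$
(\cM,E)\xleftarrow{\ q\ }(S,o)\xrightarrow{\ \varphi\ }(T,\bz),
$$
with the same differential at $o$, such that for all $1\le k\le l$:
\begin{itemize}
\item $q^{-1}(\cV_k)=\varphi^{-1}(Z_k)$ as closed subschemes of $S$;
\item the tangent cone $TC_E\cV_k$ is $Z_k$.
\end{itemize}
\end{theorem}

Polishchuk \cite[Thm. 0.1]{Po} obtained the isomorphism of formal neighborhoods, for each $k$, using $A_\infty$-categories. In \cite{Bu} the formal statement for the whole filtration is proved by homotopy transfer for $L_\infty$ pairs, and is then made \'etale by Artin approximation for a tower of subschemes. A second $L_\infty$ proof of the formal statement is in \cite{BD1}. Both \cite{Po} and \cite{Bu} point out that the case $n=1$, $F=\cO_C$ follows more simply from the determinantal description of $W^r_d$. In \cite{Bu} the absence of such a description Zariski locally is the reason given for using deformation theory in general.

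Our observation is that the elementary approach covers the general case. The conclusion is \'etale local, and \'etale locally the $\cV_k$ are by definition the degeneracy loci of one matrix of regular functions. Eliminating a maximal invertible block leaves an $l'\times l$ matrix $A$ whose linear part is $B$. If $\pi$ is injective, the entries of $A$ are part of a system of \'etale coordinates, and these coordinates are $\varphi$. So elimination replaces homotopy transfer, and no power series appear that would have to be approximated.

The individual steps are not new. The elimination is the usual passage to a minimal complex. The derivative of $A$ is found by the classical computation of tangent spaces to Brill-Noether loci, see \cite{Ke}, \cite[IV.4]{ACGH}, and, in higher rank, \cite{CT, HHN}. The closest written argument that we know is that of Budur and Doan \cite[\S 6]{BD2} for line bundles on hyperelliptic curves. They also differentiate an $l'\times l$ matrix of regular functions and take its entries as coordinates, but their matrix comes from the double cover of $\mathbb P^1$.

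Theorem \ref{thmMain} determines the singularity invariants of the loci. As in \cite{Bu}, we state the result for $l\le l'$. For $0\le i\le l-1$ put
$$
\nu_i=(l-i)(l'-i),\qquad m_i=\max\{l-k+1-i,\,0\}.
$$

\begin{theorem}[{cf. \cite[Thm. 1.6]{Bu}}]\label{thmInv}
Let $K=\bC$ and $1\le k\le l\le l'$, and suppose that $\pi$ is injective. After replacing $\cM$ by a Zariski open neighborhood of $E$:
\begin{enumerate}[(i)]
\item\label{iRat} $\cV_k$ is a variety of dimension $N-k(k+l'-l)$ with rational singularities and singular locus $\cV_{k+1}$.

\item\label{iB} The ideal of $\cV_1$ has local Bernstein-Sato polynomial $b(s)=\prod_{i=l'-l+1}^{l'}(s+i)$ at $E$.

\item\label{iLct} The pair $(\cM,\cV_k)$ has log canonical threshold $\min_{0\le i\le l-k}\nu_i/m_i$ at $E$.

\item\label{iRes} Blow up $\cV_l$, and then successively the strict transforms of $\cV_{l-1},\dots,\cV_1$. All centers are smooth, and the result is a log resolution of $(\cM,\cV_k)$. The ideal of $\cV_k$ pulls back to $\cO(-\sum m_i\Delta_i)$, where $\Delta_i$ is the divisor arising from $\cV_{l-i}$.

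\item\label{iWh} The sets $\cV_t\setminus\cV_{t+1}$, $t\ge k$, form a Whitney stratification of $\cV_k$. The local Euler obstruction of $\cV_k$ at $E$ is $\binom{l}{l-k}$.

\item\label{iZeta} The local topological zeta function of $(\cM,\cV_k)$ at $E$ is
$$
\zeta(s)=\prod_{i=0}^{l-k}\frac{\nu_i}{m_is+\nu_i}.
$$

\item\label{iMon} For $k=1$ the product $b(s)\zeta(s)$ is a polynomial. In particular, when $l=l'$ the generalized theta divisor $\cV_1$ satisfies the monodromy conjecture at $E$.

\item\label{iMld} Let $l=l'$. The minimal log discrepancies are $\mld(\cV_{k+1};\cV_k)=k+1$ for $k<l$, and $\mld(E';\cV_k)=N-kk'$ at a closed point $E'\in\cV_{k'}\setminus\cV_{k'+1}$ with $k\le k'\le l$.
\end{enumerate}
\end{theorem}

Parts (\ref{iLct}), (\ref{iRes}), (\ref{iZeta}) are proved by repeating the elimination. The other parts use, as in \cite{Bu}, published results on generic matrices. Parts (\ref{iZeta}) and (\ref{iMon}) are stated in \cite{Bu} for $l=l'$; for related results see \cite{Do, LRWW, CZ}.

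Part (\ref{iMld}) contains a correction. The second formula is given as $l^2-kk'$ in \cite{Bu}. We will see that this is the value on a transversal slice, to which $N-l^2$ must be added. For example, at a smooth point of the theta divisor the minimal log discrepancy is $g-1$, whereas $l^2-kk'=0$.

\begin{subs}{\bf Organization.}
The matrix $A$ is constructed in Section \ref{secMatrix}. Theorems \ref{thmMain} and \ref{thmTheta} follow in Section \ref{secEtale}. Sections \ref{secGen} and \ref{secInv} are needed only for Theorem \ref{thmInv}.
\end{subs}

\begin{subs}{\bf Notation.}
We write $I_m(A)$ for the ideal of $m\times m$ minors of a matrix $A$. It is the unit ideal if $m\le0$, and zero if $m$ exceeds the number of rows or of columns. We write $A\sim A'$ if the two matrices differ by invertible row and column operations. Cohomology is taken on $C$ unless indicated otherwise. Statements of \cite{Bu} are quoted from the arXiv version.
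\end{subs}

\section{A matrix lifting the Petri map}\label{secMatrix}

In this section $\pi$ need not be injective. We first recall the definitions of the objects involved.

\begin{subs}\label{subMod}{\bf The moduli space.}
The space $\cM$ is smooth, and $E$ has an affine \'etale neighborhood $q:(S,o)\to(\cM,E)$, $S=\spec R$, which is the classifying map of a vector bundle $\cE$ on $C\times S$. The Kodaira-Spencer map gives the canonical identification $T_oS=T_E\cM=T$. For these standard facts see \cite[\S\S 4.3, 4.5]{HL} and \cite[Prop. 2.4]{NR}.

Explicitly, a tangent vector $v:\spec K[\eps]/(\eps^2)\to S$ at $o$ pulls $\cE$ back to an extension
$$
0\to E\xrightarrow{\ \eps\ }\cE_v\to E\to0.
$$
Choose $\cO_C$-linear splittings $\lambda_\alpha:E\to\cE_v$ over the members $U_\alpha$ of an affine cover of $C$, and write
\begin{equation}\label{eqKS}
\lambda_\beta-\lambda_\alpha=\eps\,\xi_{\alpha\beta}.
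\end{equation}
Then $v$ corresponds to the class $[\xi_{\alpha\beta}]\in T$.
\end{subs}

\begin{subs}\label{subScheme}{\bf The scheme structure.}
Put $\cG=\cE\otimes F$, and choose an effective divisor $D$ on $C$ with $\HH^1(G(D))=0$. By cohomology and base change, after shrinking $S$ the $R$-modules
$$
P=\HH^0(C\times S,\cG(D)),\qquad Q=\HH^0(C\times S,\cG(D)/\cG)
$$
are free of finite rank, and their formation commutes with base change. Let $\gamma:P\to Q$ send a section to its polar part. At $o$ we have the exact sequence
\begin{equation}\label{eqSeq}
0\to\HH^0(G)\to P(o)\xrightarrow{\gamma(o)}Q(o)\xrightarrow{\ \delta\ }\HH^1(G)\to0,
\end{equation}
where $\delta$ sends a polar part, represented on $U_\alpha$ by a section $\tau_\alpha$ of $G(D)$, to $[\tau_\alpha-\tau_\beta]$. By definition, $q^{-1}(\cV_k)$ is the subscheme with ideal $I_{\rank P-k+1}(\gamma)$, see \cite[IV.3]{ACGH}, \cite[\S\S 1.3, 1.4]{CT}, \cite[\S 3.1]{HHN}.
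\end{subs}

\begin{lemma}\label{lemA}
After shrinking $S$, there are bases $\sigma_j$ of $\HH^0(G)$ and $\eta_i$ of $\HH^0(G^\vee\otimes\omega_C)$, and an $l'\times l$ matrix $A=(a_{ij})$ over $R$ with $A(o)=0$, such that:
\begin{enumerate}[(1)]
\item $q^{-1}(\cV_k)$ has ideal $I_{l-k+1}(A)$ for every $k$;
\item $d_oa_{ij}=\pi(\sigma_j\otimes\eta_i)$ in $T^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eqSeq}), $\gamma(o)$ has rank $r=\rank P-l=\rank Q-l'$. Order bases of $P$ and $Q$ so that the upper left $r\times r$ block $\gamma_{11}$ is invertible at $o$, and shrink $S$ so that it is invertible over $R$. Then
\begin{equation}\label{eqElim}
\gamma=\begin{pmatrix}\gamma_{11}&\gamma_{12}\\ \gamma_{21}&\gamma_{22}\end{pmatrix}
\sim\begin{pmatrix}\id_r&0\\0&A\end{pmatrix},
\qquad A=\gamma_{22}-\gamma_{21}\gamma_{11}^{-1}\gamma_{12}.
\end{equation}
The matrix $A$ has size $l'\times l$, and it vanishes at $o$ since $\rank\gamma(o)=r$. Part (1) follows from $I_{r+m}(\id_r\oplus A)=I_m(A)$.

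Let $p_1,\dots,p_l\in P$ and $e_1,\dots,e_{l'}\in Q$ be the last vectors of the new bases, so that $\gamma(p_j)=\sum_ia_{ij}e_i$. By (\ref{eqSeq}), the $\sigma_j=p_j(o)$ form a basis of $\HH^0(G)$ and the $\delta(e_i(o))$ form a basis of $\HH^1(G)$. Let $\eta_i$ be the Serre dual of the latter basis.

Fix $j$ and $v\in T_oS$. Under $v$ the function $a_{ij}$ pulls back to $\eps\,d_oa_{ij}(v)$. Hence $p_j$ pulls back to a section $\tilde\sigma$ of $(\cE_v\otimes F)(D)$ which lifts $\sigma_j$ and has polar part $\eps w$, where
$$
w=\sum_i d_oa_{ij}(v)\,e_i(o).
$$
On $U_\alpha$ write $\tilde\sigma=\lambda_\alpha\sigma_j+\eps\tau_\alpha$, with $\tau_\alpha$ a section of $G(D)$. Since $\lambda_\alpha\sigma_j$ has no poles, the $\tau_\alpha$ represent $w$. Comparing on overlaps and using (\ref{eqKS}) gives $\tau_\alpha-\tau_\beta=\xi_{\alpha\beta}\sigma_j$. Thus $\delta(w)=[\xi_{\alpha\beta}\sigma_j]$, and pairing with $\eta_i$ yields
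$$
d_oa_{ij}(v)=[\eta_i(\xi_{\alpha\beta}\sigma_j)]\in\HH^1(\omega_C)=K.
$$
As $\xi_{\alpha\beta}$ acts only on the factor $E$ of $G$, the form $\eta_i(\xi_{\alpha\beta}\sigma_j)$ is the trace pairing of $\xi_{\alpha\beta}$ with $\pi(\sigma_j\otimes\eta_i)$. So the right side is the value of the linear form $\pi(\sigma_j\otimes\eta_i)$ at $v$. This is (2).
\end{proof}

\section{From the matrix to \'etale coordinates}\label{secEtale}

\begin{proof}[\bf Proof of Theorem \ref{thmMain}]
The identification $T_E\cM=T$ is that of \ref{subMod}. Take $A$ and the bases from Lemma \ref{lemA}. Since $\pi$ is injective, the entries $b_{ij}=\pi(\sigma_j\otimes\eta_i)$ of $B$ are linearly independent. Complete them by $y_1,\dots,y_c$ to a basis of $T^\vee$, and choose $u_1,\dots,u_c\in R$ vanishing at $o$ with $d_ou_m=y_m$. Define
$$
\varphi:S\to T=\spec K[b_{ij},y_m],\qquad \varphi^*b_{ij}=a_{ij},\qquad\varphi^*y_m=u_m.
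$$
Then $\varphi(o)=\bz$, and $d_o\varphi$ is the identity of $T$ by Lemma \ref{lemA}(2). As $S$ is smooth, $\varphi$ is \'etale after shrinking $S$. Since $\varphi^*B=A$, Lemma \ref{lemA}(1) gives $\varphi^{-1}(Z_k)=q^{-1}(\cV_k)$ for all $k$. Finally, the differential of an \'etale map identifies tangent cones, and $Z_k$ has a homogeneous ideal. So $TC_E\cV_k=TC_\bz Z_k=Z_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmTheta}]
We may assume $\theta(z)=0$. By Riemann's theorem, a translation identifies the Jacobian with $\pic^{g-1}(C)$ so that $\theta$ is a reduced local equation of $W^0_{g-1}$. Here $l=l'$, and $\pi$ is injective because all Petri maps of line bundles on a generic curve are injective \cite{Gi}. By Theorem \ref{thmMain}, $\psi=\varphi\circ q^{-1}$ is a holomorphic chart at $z$, tangent to the identity, and $(\det B)\circ\psi$ is also a reduced equation of $W^0_{g-1}$. Hence $\theta=u\cdot((\det B)\circ\psi)$ for a unit $u$, and the lowest Taylor term of $\theta$ is $u(z)\det B$.
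\end{proof}

\begin{rmk}
If $\cM$ carries a universal bundle, for instance if $\gcd(n,d)=1$, then $S$ can be taken Zariski open in $\cM$, for any $F$. The characteristic of $K$ plays no role in the proof of Theorem \ref{thmMain} beyond the facts quoted in \ref{subMod}.
\end{rmk}

\section{Generic matrices}\label{secGen}

From now on $K=\bC$ and $1\le k\le l\le l'$. Let $M$ be the space of $l'\times l$ matrices, $X$ its matrix of coordinates, and $M_k\subset M$ the subscheme with ideal $I_{l-k+1}(X)$. We use the following known results.

\begin{theorem}\label{thmKnown}$\;$
\begin{enumerate}[(1)]
\item {\rm(\cite[II.2, II.3]{ACGH}, \cite[\S 6.1]{We})} $M_k$ is a normal variety of codimension $k(k+l'-l)$, with rational singularities and singular locus $M_{k+1}$. It is Gorenstein if $l=l'$.
\item {\rm(\cite[Thm. 4.1]{LRWW})} The ideal $I_l(X)$ has Bernstein-Sato polynomial $\prod_{i=l'-l+1}^{l'}(s+i)$.
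\item {\rm(\cite[Thm. 1.17]{GGR})} $M_k$ has local Euler obstruction $\binom{l}{l-k}$ at $\bz$.
\item {\rm(\cite{Ma})} Let $l=l'$. Then $\mld(M_{k+1};M_k)=k+1$ for $k<l$, and $\mld(w;M_k)=l^2-kk'$ at a closed point $w\in M_{k'}\setminus M_{k'+1}$ with $k\le k'\le l$.
\end{enumerate}
\end{theorem}

The resolution in the next proposition is the classical one by complete collineations \cite{Va, Jo}. The threshold is due to Johnson \cite{Jo}, and Docampo \cite{Do} computed the global zeta function for $l=l'$ using arc spaces. We prove all three statements by iterating (\ref{eqElim}).

\begin{prop}\label{propRes}
Parts (\ref{iLct}), (\ref{iRes}), (\ref{iZeta}) of Theorem \ref{thmInv} hold for $(M,M_k,\bz)$ in place of $(\cM,\cV_k,E)$.
\end{prop}

\begin{proof}
Let $Y_j$ be the result of the first $j$ blowups. We claim that $Y_j$ is covered by affine spaces whose coordinates include equations $t_0,\dots,t_{j-1}$ of $\Delta_0,\dots,\Delta_{j-1}$ and the entries of an $(l'-j)\times(l-j)$ matrix $X_j$, such that
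$$
X\sim\diag(t_0,\ t_0t_1,\ \dots,\ t_0\cdots t_{j-1})\oplus t_0\cdots t_{j-1}X_j.
$$
For $j=0$ take $X_0=X$. Assume the claim for some $j<l$. Away from the $\Delta_i$ we have $\rank X=j+\rank X_j$. So the strict transform of $M_{l-j}$ is $\{X_j=0\}$, which is smooth of codimension $\nu_j$. Its blowup has $\nu_j$ standard charts. In each of them $X_j=t_jX'$, where one entry of $X'$ is $1$ and the others are coordinates. With that entry as pivot, (\ref{eqElim}) gives $X'\sim(1)\oplus X_{j+1}$. Replacing the entries of $X'$ outside the row and column of the pivot by those of $X_{j+1}$ is a triangular change of coordinates. This proves the claim.

Let $f:Y_l\to M$ be the composition. By the claim, $\sum\Delta_i$ has simple normal crossings. The ideal $I_{l-k+1}(X)$ is generated in each chart by the product of the first $l-k+1$ diagonal entries, which is $\prod t_i^{m_i}$. This proves (\ref{iRes}). The Jacobian of $f$ is $\pm\prod t_i^{\nu_i-1}$ and every $\Delta_i$ meets $f^{-1}(\bz)$, which gives (\ref{iLct}).

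Let $\Delta_I^\circ$ be the set of points lying on $\Delta_i$ exactly for $i\in I$. By definition,
$$
\zeta(s)=\sum_I\chi\bigl(\Delta_I^\circ\cap f^{-1}(\bz)\bigr)\prod_{i\in I}\frac1{m_is+\nu_i}.
$$
The torus rescaling the rows and columns of $X$ preserves these sets, so their Euler characteristics are those of their fixed loci. It acts on each coordinate of each chart by the character of an entry of $X$ or of a ratio of two distinct entries, hence non-trivially. The fixed points are therefore the origins of the $\nu_0\cdots\nu_{l-1}$ charts. These points are distinct, and each lies over $\bz$ and on all the $\Delta_i$. Thus $\zeta(s)=\prod_{i=0}^{l-1}\nu_i/(m_is+\nu_i)$. The factors with $i>l-k$ equal $1$, which gives (\ref{iZeta}).
\end{proof}

\section{Proof of Theorem \ref{thmInv}}\label{secInv}

Replace $\cM$ by the open set $q(S)$. The coordinates $b_{ij},y_m$ identify $T$ with $M\times\bC^c$, where $c=N-ll'$, and $Z_k$ with $M_k\times\bC^c$. The first component of $\varphi$ is $A$. So we have
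$$
\cM\xleftarrow{\ q\ }S\xrightarrow{\ A\ }M,\qquad q^{-1}(\cV_k)=A^{-1}(M_k)\quad\text{for all }k,
$$
with $q$ \'etale and surjective, and $A$ smooth. In particular, near each point of $\cM$ the filtration by the $\cV_k$ is analytically isomorphic to the filtration by the $M_k\times\bC^c$.

(\ref{iRat}) Normality, rational singularities, the codimension, and the singular locus carry over from Theorem \ref{thmKnown}(1). By normality, the components of each $\cV_k$ are disjoint. We delete from $\cM$ those not containing $E$, and shrink $S$ accordingly. Then every $\cV_k$ with $k\le l$ is irreducible.

(\ref{iB}) The local Bernstein-Sato polynomial is an invariant of the embedded analytic germ, and is unchanged by the factor $\bC^c$. The global polynomial of $I_l(X)$ equals the local one at $\bz$, because scaling moves every point of $M$ into any neighborhood of $\bz$. Apply Theorem \ref{thmKnown}(2).

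(\ref{iLct}), (\ref{iRes}), (\ref{iZeta}) Blowups and strict transforms commute with flat base change. So the towers of blowups over $\cM$ and over $M$ have the same pullback to $S$. Smoothness of the centers, normal crossings, and the multiplicities $m_i$ and $\nu_i-1$ are preserved by pullback along $A$ and descend along $q$. The fibers over $E$ and $\bz$ are both identified with the fiber over $o$, compatibly with the $\Delta_i$. The three statements now follow from Proposition \ref{propRes}.

(\ref{iWh}) The strata $M_t\setminus M_{t+1}$ are the orbits of $GL_{l'}\times GL_l$. Whitney's conditions hold at a general point of each stratum, and hence everywhere by homogeneity. These conditions and the Euler obstruction are analytic invariants, unchanged by a smooth factor. Apply Theorem \ref{thmKnown}(3).

(\ref{iMon}) For $k=1$ we have $\nu_i/m_i=l'-i$. By (\ref{iB}) and (\ref{iZeta}), $b(s)\zeta(s)$ is the constant $l'!/(l'-l)!$.

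(\ref{iMld}) The minimal log discrepancy along a closed subset is computed on a log resolution. It is therefore unchanged when the variety and the subset are pulled back by a smooth surjection. Restricting to the open set $A(S)\ni\bz$ does not change $\mld(M_{k+1};M_k)$, since the center of any divisor can be scaled to meet $A(S)$. So Theorem \ref{thmKnown}(4) gives the first formula. For the second, $E'$ corresponds under $q$ and $\varphi$ to a point $(w,y)$ with $w\in M_{k'}\setminus M_{k'+1}$. Minimal log discrepancies at points are additive in products \cite{Am}, hence
$$
\mld(E';\cV_k)=\mld(w;M_k)+\mld(y;\bC^c)=(l^2-kk')+(N-l^2)=N-kk'.
$$
This completes the proof. \qed

\end{document}
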